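\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\mathfrak{a}}

\begin{document}

\title{Sharp test elements by rescaling the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ba$ be an ideal in a ring $R$ of characteristic $p > 0$ and let $t > 0$ be a real number. Schwede proved that the sharp test elements of the pair $(R, \ba^t)$ are exactly the elements of $R^{\circ}$ lying in the Hara--Yoshida test ideal $\tau(\ba^t)$. We give a simpler proof, valid in every commutative ring of characteristic $p$. A change of index in the definition of $\ba^t$-tight closure shows that $\tau(\ba^{tq}) z^q \subseteq I^{[q]}$ whenever $z \in I^{*\ba^t}$ and $q = p^e$. The theorem follows because $\tau(\ba^{tq})$ contains $\ba^{\lceil tq - t \rceil} \tau(\ba^t)$. We then deduce, without Fedder's criterion, that $R/\tau(\ba^t)$ is $F$-pure when the pair is sharply $F$-pure.
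\end{abstract}

\maketitle

\section{Introduction}

This note concerns the relation between test elements and the generalized test ideal $\tau(\ba^t)$ of Hara and Yoshida \cite{HY}. By definition, an element of $\tau(\ba^t)$ multiplies every $z \in I^{*\ba^t}$ into $I$. More is asked of a test element, namely a containment in $I^{[q]}$ for every power $q$ of the characteristic. For $\ba = R$ the two requirements agree on $R^{\circ}$; see \cite{HH1}. For general $\ba$ and the $\ba^t$-test elements of Hara and Yoshida they do not; see \cite[Remark 1.10]{HY}. Schwede restored the agreement by introducing \emph{sharp test elements}, for which the required containment is $c\, \ba^{\lceil t(q-1) \rceil} z^q \subseteq I^{[q]}$. Our purpose is to give a simpler proof of his main result, \cite[Theorem 2.7 and Corollary 2.8]{Sharp}.

\vskip 12pt
\noindent
{\bf Corollary \ref{CorMain}}
\hskip 3pt {\it An element of $R$ is an $\ba^t$-sharp test multiplier if and only if it lies in $\tau(\ba^t)$. In particular, the $\ba^t$-sharp test elements are exactly the elements of $\tau(\ba^t) \cap R^{\circ}$.}
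\vskip 12pt

The shortest earlier proof that we know is the one in \cite{Sharp}. It keeps $t$ fixed and rewrites the definition of tight closure twice. First, ``all large $q$'' is replaced by ``all $q$'', using that the total quotient ring of a reduced Noetherian ring is a product of fields. Next, $\lceil tq \rceil$ is replaced by $\lceil t(q-1) \rceil$, by adjusting the multiplier with an element of $\ba \cap R^{\circ}$. A third lemma then compares the new exponents at three powers of $p$; see \cite[Lemmas 2.2, 2.3 and 2.6]{Sharp}. The later accounts \cite[Section 2.2]{Centers} and \cite[Section 3.1]{BSTZ} build $q - 1$ into the definition of tight closure, so they still need a comparison with the definition of Hara and Yoshida. The first of these also proves an analogue for the big test ideal of an $F$-finite ring, allowing a divisor. That proof, due to Takagi, rests on the existence of test elements and, through \cite[Lemma 2.1]{HT}, on Matlis duality.

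We leave the definition alone and let $t$ vary instead. Read at a shifted index, the definition says that taking $q$th powers turns $\ba^t$-tight closure into $\ba^{tq}$-tight closure. This gives the following statement with no estimate at all.

\vskip 12pt
\noindent
{\bf Theorem \ref{ThmRescale}}
\hskip 3pt {\it If $z \in I^{*\ba^t}$, then $\tau(\ba^{tq})\, z^q \subseteq I^{[q]}$ for every $q = p^e$, $e \geq 0$.}
\vskip 12pt

\noindent
It remains to get from $\tau(\ba^t)$ into $\tau(\ba^{tq})$. Multiplication by $\ba^n$ does this as soon as $n \geq tq - t$, which also explains where the exponent $\lceil t(q-1) \rceil$ comes from. Neither rewriting of the definition is needed, and the multiplier is never changed. As a result, we do not need to assume that $R$ is reduced or Noetherian, or that $\ba$ meets $R^{\circ}$. The containment obtained can also be strictly stronger than the original one; see Remark \ref{RemStrict}.

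Both steps have antecedents. For $\ba = R$, the change of index is the classical observation that $(I^*)^{[q]} \subseteq (I^{[q]})^*$. The multiplication step, Lemma \ref{LemShift}, is the easy inclusion in Skoda's theorem for test ideals and is due to Hara and Yoshida \cite[Propositions 1.3 and 1.11]{HY}; we prove it in the form we use. The closest statement to Theorem \ref{ThmRescale} that we know is \cite[Corollary 2.3]{HY}. For $R$ reduced and excellent and $\ba \cap R^{\circ} \neq \emptyset$, it shows that if $z \in I^{*\ba}$, then some $d \in R^{\circ}$ satisfies $d\, \tau(\ba^q) z^q \subseteq I^{[q]}$ for all $q$. Our contribution is the observation that no such $d$ is needed, and that without it Schwede's theorem follows at once.

In Section \ref{SecPurity} we recover the two principal applications given in \cite{Sharp}: the test ideal of a sharply $F$-pure pair is radical, and the quotient by it is $F$-pure. None of our proofs relies on a cited result.

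\section{Sharp test elements}

Throughout, $R$ is a commutative ring of prime characteristic $p$, $\ba \subseteq R$ is an ideal and $t > 0$ is a real number. We write $R^{\circ}$ for the complement of the union of the minimal primes of $R$, and we set $\ba^0 = R$. The letters $q$ and $Q$ denote powers $p^e$ with $e \geq 0$. For an ideal $I$, the ideal $I^{[q]}$ is generated by $\{x^q \mid x \in I\}$, so that $(I^{[q]})^{[Q]} = I^{[qQ]}$.

\begin{definition} \cite{HY}, \cite[Definitions 2.1 and 2.4]{Sharp}
The \emph{$\ba^t$-tight closure} $I^{*\ba^t}$ of an ideal $I$ consists of those $z \in R$ for which some $d \in R^{\circ}$ satisfies
\begin{equation}
\label{EqTight}
d\, \ba^{\lceil tQ \rceil} z^Q \subseteq I^{[Q]} \quad \text{for all } Q \gg 0.
\end{equation}
The \emph{generalized test ideal} $\tau(\ba^t)$ consists of those $c \in R$ such that $c\, I^{*\ba^t} \subseteq I$ for every ideal $I$.
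\end{definition}

\begin{definition} \cite[Definition 2.5]{Sharp}
An element $c \in R$ is an \emph{$\ba^t$-sharp test multiplier} if
\[
c\, \ba^{\lceil t(q-1) \rceil} z^q \subseteq I^{[q]}
\]
for every ideal $I$, every $z \in I^{*\ba^t}$ and every $q$. Such multipliers lying in $R^{\circ}$ are called \emph{$\ba^t$-sharp test elements}.
\end{definition}

We first record how multiplication by a power of $\ba$ changes the exponent.

\begin{lemma} \textup{(cf.\ \cite[Proposition 1.11]{HY})}
\label{LemShift}
If $s > 0$ is real and $n \geq 0$ is an integer with $t + n \geq s$, then $\ba^n \tau(\ba^t) \subseteq \tau(\ba^s)$.
\end{lemma}
\begin{proof}
Let $f \in \ba^n$, let $J$ be an ideal, and let $w \in J^{*\ba^s}$ with multiplier $d \in R^{\circ}$. Since $f^Q \in \ba^{nQ}$, for $Q \gg 0$ we have
\[
d\, \ba^{\lceil tQ \rceil} (fw)^Q \subseteq d\, \ba^{\lceil (t+n)Q \rceil} w^Q \subseteq d\, \ba^{\lceil sQ \rceil} w^Q \subseteq J^{[Q]}.
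\]
Thus $fw \in J^{*\ba^t}$, and so $\tau(\ba^t) f w \subseteq J$. As $J$ and $w$ were arbitrary, $f \tau(\ba^t) \subseteq \tau(\ba^s)$.
\end{proof}

Next we see how Frobenius changes the exponent.

\begin{theorem}
\label{ThmRescale}
If $z \in I^{*\ba^t}$, then $\tau(\ba^{tq})\, z^q \subseteq I^{[q]}$ for every $q = p^e$, $e \geq 0$.
\end{theorem}
\begin{proof}
With $qQ$ in place of $Q$, condition \eqref{EqTight} reads
\[
d\, \ba^{\lceil (tq) Q \rceil} (z^q)^Q \subseteq (I^{[q]})^{[Q]} \quad \text{for all } Q \gg 0.
\]
This says that $z^q \in (I^{[q]})^{*\ba^{tq}}$, so $\tau(\ba^{tq})$ multiplies $z^q$ into $I^{[q]}$.
\end{proof}

\begin{corollary} \cite[Theorem 2.7 and Corollary 2.8]{Sharp}
\label{CorMain}
An element of $R$ is an $\ba^t$-sharp test multiplier if and only if it lies in $\tau(\ba^t)$. In particular, the $\ba^t$-sharp test elements are exactly the elements of $\tau(\ba^t) \cap R^{\circ}$.
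\end{corollary}
\begin{proof}
A sharp test multiplier lies in $\tau(\ba^t)$ by the case $q = 1$ of its definition. Conversely, if $z \in I^{*\ba^t}$, then Lemma \ref{LemShift} with $s = tq$ and Theorem \ref{ThmRescale} give
\[
\ba^{\lceil tq - t \rceil} \tau(\ba^t)\, z^q \subseteq \tau(\ba^{tq})\, z^q \subseteq I^{[q]}
\]
for every $q$. Intersecting with $R^{\circ}$ gives the second assertion.
\end{proof}

\begin{remark}
The intermediate statement $\ba^{\lceil t(q-1) \rceil} z^q \subseteq (I^{[q]})^{*\ba^t}$ of \cite[Lemma 2.6]{Sharp} can be recovered by taking $J = I^{[q]}$, $w = z^q$ and $s = tq$ in the proof of Lemma \ref{LemShift}. So it too is independent of the two lemmas that precede it there.
\end{remark}

\begin{remark}
\label{RemStrict}
The ideal $\tau(\ba^{tq})$ can be strictly larger than $\ba^{\lceil t(q-1) \rceil} \tau(\ba^t)$. Let $R = \mathbb{F}_p[[x]]$ and $\ba = (x)$. Comparing orders in \eqref{EqTight} shows that $x^v \in (x^m)^{*\ba^s}$ exactly when $v + s \geq m$, and hence $\tau(\ba^s) = (x^{\lfloor s \rfloor})$. For $t = 1 + p^{-2}$ and $q = p$ we obtain
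\[
\ba^{\lceil t(q-1) \rceil} \tau(\ba^t) = (x^{p+1}) \subsetneq (x^p) = \tau(\ba^{tq}).
\]
No larger ideal could be used in Theorem \ref{ThmRescale} here, as one sees from $I = (x)$ and $z = 1$.
\end{remark}

\section{An application to sharp $F$-purity}
\label{SecPurity}

In this section we derive Schwede's extension to pairs of a theorem of Vassilev \cite{Vassilev}. In \cite[Section 4]{Sharp} this is done by presenting $R$ as a quotient of a regular ring and proving a Fedder-type criterion. We work in $R$ itself, and we claim no novelty for the method. Applying a splitting to a tight closure relation goes back to \cite{HH2}, compatible splittings to \cite{MR}, and their use for test ideals of pairs to \cite{Centers}.

An additive map $\phi : R \to R$ is \emph{$q^{-1}$-linear} if $\phi(r^q x) = r \phi(x)$ for all $r, x \in R$. Such a map satisfies $\phi(I^{[q]}) \subseteq I$ for every ideal $I$. When $R$ is reduced, these maps correspond to the $R$-linear maps $R^{1/q} \to R$.

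\begin{definition} (cf.\ \cite[Definition 3.1]{Sharp})
\label{DefPure}
The pair $(R, \ba^t)$ is \emph{sharply $F$-pure} if, for some $q > 1$, there are an element $f \in \ba^{\lceil t(q-1) \rceil}$ and a $q^{-1}$-linear map $\phi$ with $\phi(f) = 1$.
\end{definition}

The definition in \cite{Sharp} takes $R$ to be reduced and $F$-finite and asks for infinitely many such $q$. Every pair that is sharply $F$-pure in that sense is therefore covered here.

\begin{proposition}
\label{PropCompatible}
If $f \in \ba^{\lceil t(q-1) \rceil}$ and $\phi$ is $q^{-1}$-linear, then $\phi(f\, \tau(\ba^t)) \subseteq \tau(\ba^t)$.
\end{proposition}
\begin{proof}
Let $c \in \tau(\ba^t)$. For every ideal $I$ and every $z \in I^{*\ba^t}$, Corollary \ref{CorMain} gives
\[
z\, \phi(fc) = \phi(f c z^q) \in \phi(I^{[q]}) \subseteq I.
\]
Hence $\phi(fc) \in \tau(\ba^t)$.
\end{proof}

\begin{corollary} \textup{(cf.\ \cite[Corollaries 3.15 and 4.3]{Sharp})}
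For a sharply $F$-pure pair $(R, \ba^t)$, the ring $R/\tau(\ba^t)$ is reduced and its Frobenius map splits. In particular, it is $F$-pure.
\end{corollary}
\begin{proof}
Choose $q$, $f$ and $\phi$ as in Definition \ref{DefPure}. By Proposition \ref{PropCompatible}, the map $x \mapsto \phi(fx)$ induces a $q^{-1}$-linear map $\psi$ on the (possibly zero) ring $R/\tau(\ba^t)$, and $\psi(1) = 1$. Thus $\psi(x^q) = x$ for all $x$, and since $q > 1$ the ring is reduced. Finally, $x \mapsto \psi(x^{q/p})$ is $p^{-1}$-linear and sends $1$ to $1$, so it splits the Frobenius map.
\end{proof}

\end{document}
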